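# A short proof of universality for cokernels of random matrices over Dedekind domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan proved that the cokernel of a large random matrix with independent balanced entries in a Dedekind domain follows the Cohen–Lenstra law. We give a short, self-contained proof that uses no moments. The quotient by all but a few columns is, with high probability, a free module of small rank, and the remaining columns are nearly uniform in it. Both facts follow from one elementary rank bound and a character estimate. The argument also gives an exponential rate, and shows that Yan's hypothesis is needed only on a block whose size tends to infinity.

## 1. Introduction

Let $T$ be a Dedekind domain whose quotients by nonzero ideals are finite. Let $\mathcal I$ be the set of nonzero proper ideals $I$ such that $T/I$ is an $\mathbb F_\ell$-vector space for some prime $\ell$. Fix numbers $\epsilon_I>0$ for $I\in\mathcal I$. Yan's condition on a random element $x\in T$ is
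$$
\mathbf P(x \bmod I\in H)\le 1-\epsilon_I\quad\text{for all } I\in\mathcal I \text{ and all proper affine } \mathbb F_\ell\text{-subspaces } H\subset T/I. \tag{Y}
$$

Fix distinct nonzero primes $\mathfrak p_1,\dots,\mathfrak p_k$ of $T$. Put $q_i=|T/\mathfrak p_i|$ and $\widehat T=\prod_i T_{\mathfrak p_i}$, where $T_{\mathfrak p_i}$ is the completion. Fix an integer $u\ge0$ and a finite $T$-module $N$ killed by $(\mathfrak p_1\cdots\mathfrak p_k)^e$, where $e\ge1$.

**Theorem 1** (Yan [Y]). *For each $n$, let $M(n)$ be an $n\times(n+u)$ matrix over $T$ whose entries are independent and satisfy* (Y). *Then*
$$
\lim_{n\to\infty}\mathbf P\big(\operatorname{cok}M(n)\otimes\widehat T\cong N\big)=\mu(N):=\frac1{|\operatorname{Aut}N|\,|N|^u}\prod_{i=1}^k\prod_{j=1}^\infty\big(1-q_i^{-u-j}\big).
$$

This contains Theorem 1.3 of [Y], where $u\ge1$, and Theorem 1.1 of [Y], where $u=0$ and $T$ is a ring of integers. The entries need not be identically distributed. We do not assume that $T$ is countable, only that the reductions of the entries modulo nonzero ideals are measurable. So the version over $T_{\mathfrak p}$ mentioned in [Y] is included too.

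### Previous proofs

Friedman and Washington [FW] treated Haar-random matrices over $\mathbb Z_p$ by counting. For general entry distributions there have been three approaches.

* **Moments.** Wood [W] proved the case $T=\mathbb Z$, and Yan [Y] extended her argument. One estimates $\mathbf E\,\#\mathrm{Sur}(\operatorname{cok}M,N)$ by sorting exponentially many maps into "codes" and maps of each "depth". One must then recover the distribution from its moments. For this, Yan uses the theory of Sawin and Wood [SW] and an Ext computation.

* **Column exposure.** Maples [M2] treats i.i.d. entries in $\mathbb Z_p$ and $\mathbb Z/a\mathbb Z$, with an exponential rate. He follows the isomorphism type of the partial cokernel through Young tableaux, and controls each step by a swapping argument and an inverse theorem. Shen [S] develops an exposure method for symmetric and alternating matrices.

* **Lindeberg replacement.** Lvov [L] treats i.i.d. entries in a finite local ring, with an exponential rate and a weaker support condition. He replaces the columns one at a time by uniform ones. His key estimate uses a decomposition of measures indexed by maps to the dualizing module, and a moment-type bound summed over all surjections. As stated, his theorem covers neither several primes at once nor general non-identically distributed entries.

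Over $\mathbb Z_p$, the hypotheses have also been relaxed to allow sparse [JLY] and partially random [R] matrices. We do not reprove these extensions or the finer results of [L].

### What is new

The contribution is the proof. We condition once, on the first $n-t$ columns, with $t$ a large constant. Over the relevant finite quotient $R$ of $T$, the partial cokernel at that moment is usually just $R^t$. So there are no module types to track, and only $|R|^t$ characters to estimate, a number independent of $n$. All we need to know about the first $n-t$ columns is that certain rectangular matrices have full rank over the residue fields.

This removes the sum over surjections, the stratification by depth, the moment problem, the inverse theorems and the replacement process. To my knowledge, this reduction has not been used before to prove cokernel universality over rings.

The ingredients are classical. Lemma 2 is Odlyzko's argument [O], Lemma 3 is a standard estimate (compare [W, Lemma 2.2]), and Proposition 5 is the count of [FW]. Excluding sparse normal vectors and then applying Fourier analysis is familiar from work on ranks over finite fields [M1, E]. The aim of making a column nearly uniform modulo other columns is shared with [M2, L].

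The complete proof is in Sections 2–5. It assumes only textbook facts, chiefly the Chinese remainder theorem, the structure of modules over a discrete valuation ring, and Fourier inversion on a finite abelian group. Section 6 gives a strengthening that comes from the same argument.

## 2. Two elementary lemmas

In Sections 2 and 3, $R$ is any finite commutative ring, with $r\ge2$ elements and $k$ maximal ideals. Let $0<\varepsilon<1$. Call a random element of $R$ **$\varepsilon$-balanced** if it lies in each coset of each proper additive subgroup with probability at most $1-\varepsilon$.

Call an $a\times b$ matrix $B$ over $R$ **full** if it has rank $\min(a,b)$ modulo every maximal ideal. A full matrix can be completed to an invertible square matrix by adding rows (if $a\le b$) or columns (if $a\ge b$). Indeed, do this over each residue field and lift the new entries by the Chinese remainder theorem. The determinant then lies in no maximal ideal. Hence, for full $B$,
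$$
B:R^b\to R^a\text{ is onto if }a\le b,\qquad \operatorname{cok}B\cong R^{a-b}\text{ if }a\ge b. \tag{1}
$$

**Lemma 2.** *An $a\times b$ matrix with independent $\varepsilon$-balanced entries fails to be full with probability at most $\frac k\varepsilon(1-\varepsilon)^{|a-b|}$.*

*Proof.* By transposing, assume $a\le b$. Work over one residue field $K$, where each entry takes each value with probability at most $1-\varepsilon$.

On a $d$-dimensional subspace $V\subset K^b$, some $d$ coordinates determine the other $b-d$. Conditioning on those $d$ coordinates shows that a given row lies in $V$ with probability at most $(1-\varepsilon)^{b-d}$. So the probability that some row lies in the span of the earlier rows is at most
$$
\sum_{d=0}^{a-1}(1-\varepsilon)^{b-d}\le \varepsilon^{-1}(1-\varepsilon)^{b-a}.
$$
Now sum over the $k$ residue fields. ∎

**Lemma 3.** *If $x$ is $\varepsilon$-balanced and $\chi$ is a nontrivial additive character of $R$, then $|\mathbf E\chi(x)|\le\theta:=\exp(-4\varepsilon/r^2)<1$.*

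*Proof.* Let $x'$ be an independent copy of $x$. The fibres of $\chi$ are cosets of a proper subgroup, so $\chi(x)\ne\chi(x')$ with probability at least $\varepsilon$. Distinct $r$-th roots of unity are at distance at least $2\sin(\pi/r)\ge4/r$. Therefore
$$
2-2|\mathbf E\chi(x)|^2=\mathbf E|\chi(x)-\chi(x')|^2\ge16\varepsilon/r^2,
$$
and so $|\mathbf E\chi(x)|^2\le1-8\varepsilon/r^2\le\theta^2$. ∎

## 3. From a large balanced matrix to a small uniform one

Let $U_t$ be a uniformly random $t\times(t+u)$ matrix over $R$. We write $d_{\rm TV}$ for total variation distance, and regard cokernels as isomorphism classes.

**Proposition 4.** *Let $M$ be an $n\times(n+u)$ matrix over $R$ with independent $\varepsilon$-balanced entries. For all integers $s,t\ge1$ with $s+t\le n$,*
$$
d_{\rm TV}(\operatorname{cok}M,\operatorname{cok}U_t)\le\frac k\varepsilon(1-\varepsilon)^t+\frac k\varepsilon\binom ns(1-\varepsilon)^{n-t-s}+(t+u)\,r^t\theta^s. \tag{2}
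$$

*Proof.* Write $M=(A\mid X_1\mid\cdots\mid X_{t+u})$, where $A$ consists of the first $n-t$ columns. Call $A$ *good* if it is full and each of its $s\times(n-t)$ submatrices is full. By Lemma 2, the probability that $A$ is not good is at most the sum of the first two terms of (2).

Condition on a good value of $A$. This does not change the joint law of the $X_j$. By (1), there is an $R$-linear surjection $F:R^n\to R^t$, depending only on $A$, whose kernel is the column span of $A$. Then
$$
\operatorname{cok}M\cong\operatorname{cok}\,(FX_1\mid\cdots\mid FX_{t+u}).
$$
The $t+u$ columns $FX_j$ are independent. So it suffices to show that each is within total variation distance $r^t\theta^s$ of uniform on $R^t$.

Let $\chi$ be a nontrivial additive character of $R^t$. Write
$$
\chi(Fx)=\prod_{i=1}^n\chi_i(x_i)\qquad(x\in R^n),
$$
where the $\chi_i$ are additive characters of $R$.

We claim that more than $s$ of the $\chi_i$ are nontrivial. Otherwise, $\chi(Fx)$ depends only on the coordinates of $x$ in some set $S$ of size $s$. The rows of $A$ indexed by $S$ form a full matrix. So by (1), every $x\in R^n$ agrees on $S$ with a vector in the column span of $A$, which is $\ker F$. Thus $\chi(Fx)=1$ for all $x$. This is impossible because $F$ is onto, and the claim follows.

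The entries of $X_j$ are independent, so the claim and Lemma 3 give $|\mathbf E\chi(FX_j)|\le\theta^s$. By Fourier inversion, for every $y\in R^t$,
$$
\big|\mathbf P(FX_j=y)-r^{-t}\big|=\Big|r^{-t}\sum_{\chi\ne1}\overline{\chi(y)}\,\mathbf E\chi(FX_j)\Big|\le\theta^s .
$$
Summing over the $r^t$ values of $y$ finishes the proof. ∎

## 4. The uniform case

Return to the notation of Theorem 1, and from now on take
$$
\mathfrak a=(\mathfrak p_1\cdots\mathfrak p_k)^{e+1},\qquad R=T/\mathfrak a .
$$

For a finite $R$-module $L$, let $g_m(L)$ be the probability that $m$ independent uniform elements generate $L$. Put $d_i(L)=\dim_{T/\mathfrak p_i}L/\mathfrak p_iL$.

Elements generate $L$ exactly when they span every $L/\mathfrak p_iL$, because each maximal submodule contains some $\mathfrak p_iL$. By the Chinese remainder theorem, the images of a uniform element in these $k$ spaces are independent and uniform. The usual count of full-rank $d\times m$ matrices over a finite field therefore gives
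$$
g_m(L)=\prod_{i=1}^k\ \prod_{j=m-d_i(L)+1}^{m}(1-q_i^{-j})\qquad\text{for } m\ge\max_i d_i(L). \tag{3}
$$
In particular, $g_m(L)\to1$ as $m\to\infty$.

**Proposition 5.** *For every $t\ge1$,*
$$
\mathbf P(\operatorname{cok}U_t\cong N)=\mu_t(N):=\frac{g_t(N)}{|\operatorname{Aut}N|\,|N|^u}\prod_{i=1}^k\prod_{j=1}^t(1-q_i^{-u-j}). \tag{4}
$$
*Hence $\mu_t(N)\to\mu(N)$ as $t\to\infty$.*

*Proof.* There are $|N|^tg_t(N)$ surjections $R^t\to N$. Two have the same kernel exactly when they differ by an automorphism of $N$, which is then unique. So there are $|N|^tg_t(N)/|\operatorname{Aut}N|$ submodules $L\subset R^t$ with $R^t/L\cong N$.

Each such $L$ has $d_i(L)=t$ for all $i$. To see this, let $\Lambda\subset T^t$ be the preimage of $L$. It contains $(\mathfrak p_1\cdots\mathfrak p_k)^eT^t$, so its localization at $\mathfrak p_i$ is free of rank $t$. Also $\mathfrak p_i\Lambda\supset\mathfrak aT^t$. Hence $L/\mathfrak p_iL\cong\Lambda/\mathfrak p_i\Lambda$, which has dimension $t$.

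The columns of $U_t$ all lie in $L$ with probability $|N|^{-t-u}$. Given this, they are independent and uniform in $L$. By (3), they then generate $L$ with probability $\prod_i\prod_{j=1}^t(1-q_i^{-u-j})$. Summing over $L$ gives (4). ∎

## 5. Proof of Theorem 1

Let $M$ be the reduction of $M(n)$ modulo $\mathfrak a$.

**The entries of $M$ are balanced.** Every proper additive subgroup of $R$ lies in a subgroup $H$ of prime index $\ell$, with $\ell\mid r$. Since $H\supset\ell R$, each coset of $H$ is the preimage of an affine hyperplane in $R/\ell R=T/(\mathfrak a+\ell T)$. By (Y), the entries are $\varepsilon$-balanced, where $\varepsilon$ is the minimum of $\epsilon_{\mathfrak a+\ell T}$ over the primes $\ell\mid r$.

**The event depends only on $M$.** Put $C=\operatorname{cok}M(n)\otimes\widehat T$, so that $\operatorname{cok}M\cong C/\mathfrak aC$. We claim that
$$
C\cong N\iff C/\mathfrak aC\cong N. \tag{5}
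$$
The forward implication holds because $\mathfrak aN=0$. For the converse, note that $C$, like any finitely generated $\widehat T$-module, is a direct sum of modules of the forms $T_{\mathfrak p_i}$ and $T/\mathfrak p_i^f$. Reduction modulo $\mathfrak a$ preserves the summands with $f\le e$, and turns every other summand into some $T/\mathfrak p_i^{e+1}$. Since $N$ has no summand of this last form, $C/\mathfrak aC\cong N$ forces $C\cong C/\mathfrak aC$.

**Conclusion.** Fix $s$ and $t$. The middle term of (2) tends to $0$ as $n\to\infty$. So (2), (4) and (5) give
$$
\limsup_{n\to\infty}\Big|\mathbf P\big(\operatorname{cok}M(n)\otimes\widehat T\cong N\big)-\mu(N)\Big|\le|\mu_t(N)-\mu(N)|+\frac k\varepsilon(1-\varepsilon)^t+(t+u)r^t\theta^s .
$$
Let $s\to\infty$, and then let $t\to\infty$. ∎

## 6. What else the argument gives

Nothing in this section is needed for Theorem 1.

### A weaker hypothesis and an exponential rate

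Yan observed that the naive condition
$$
\mathbf P(x\equiv y \bmod \mathfrak p_i)\le1-\varepsilon\qquad\text{for all }i\text{ and all }y\in T \tag{6}
$$
is not enough for universality. A $\{0,1\}$-matrix over $\mathbb Z[\sqrt{-1}]$ is a counterexample, because its cokernel is invariant under conjugation. However, (6) is enough outside a small block.

**Theorem 6.** *Fix $T$, the $\mathfrak p_i$, $N$, $e$, $u$ and $\varepsilon$. There are constants $c_1,c_2>0$ such that the following holds for all $1\le h\le n$. Let $M$ be an $n\times(n+u)$ matrix over $T$ with independent entries satisfying* (6). *Suppose that the entries in some fixed $h\times(h+u)$ submatrix are $\varepsilon$-balanced modulo $\mathfrak a$. Then*
$$
\big|\mathbf P(\operatorname{cok}M\otimes\widehat T\cong N)-\mu(N)\big|\le c_1\exp(-c_2h).
$$
*In particular, taking $h=n$, the convergence in Theorem 1 is exponentially fast.*

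*Proof.* Reduce modulo $\mathfrak a$, using (5). Permute the columns so that the block lies in the last $h+u$ of them, and let $J$ be its set of rows. Take $s,t\ge1$ with $s+t\le h$.

We repeat the proof of Proposition 4 with one change. Call $A$ good if it is full and, for every $S\subset J$ of size $s$, its rows in $J^c\cup S$ form a full matrix. These submatrices have size $(n-h+s)\times(n-t)$. The proof of Lemma 2 used only (6). So $A$ fails to be good with probability at most
$$
\frac k\varepsilon(1-\varepsilon)^t+\frac k\varepsilon\binom hs(1-\varepsilon)^{h-t-s}.
$$

For good $A$ and nontrivial $\chi$, more than $s$ of the $\chi_i$ with $i\in J$ are nontrivial. Otherwise $\chi\circ F$ would depend only on the coordinates in some $J^c\cup S$, giving the same contradiction as before. The entries of $X_j$ in the rows $J$ are $\varepsilon$-balanced, so again $|\mathbf E\chi(FX_j)|\le\theta^s$. Thus (2) holds with $h$ in place of $n$ on the right.

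Choose $\delta\in(0,\frac14]$ with $(3/\delta)^\delta(1-\varepsilon)^{1/2}<1$. Then choose $\gamma\in(0,\frac14]$ with $r^\gamma\theta^\delta<1$. Put $s=\lfloor\delta h\rfloor$ and $t=\lfloor\gamma h\rfloor$. By enlarging $c_1$, we may assume that $h$ is large enough for both to be positive.

Since $\binom hs\le(3/\delta)^{\delta h}$ and $h-t-s\ge h/2$, all three error terms are exponentially small in $h$. Finally, (3) and (4) give $|\mu_t(N)-\mu(N)|=O(2^{-t})$. ∎

For example, take a uniform $\{0,1\}$-matrix over $T=\mathbb Z[\sqrt{-1}]$. Resample the entries of an $h\times(h+u)$ corner independently and uniformly from $\{0,1,\sqrt{-1}\}$. Theorem 6 applies with $\varepsilon=1/3$, so the limit is $\mu$ whenever $h\to\infty$, however slowly.

No fixed $h$ suffices. The other $n-h$ rows have the same rank modulo $\mathfrak p_1=(2+\sqrt{-1})$ as modulo $\mathfrak p_2=(2-\sqrt{-1})$. So the two ranks of the whole matrix differ by at most $h$, and $N=(T/\mathfrak p_1)^{h+1}$ never occurs.

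### The limit has total mass one

We also recover [Y, Theorem 3.3]. Take a Haar-random $t\times(t+u)$ matrix over $\widehat T$. Its cokernel is almost surely finite, since its first $t\times t$ minor is almost surely nonzero in each $T_{\mathfrak p_i}$. By (4) and (5), with $e$ chosen according to $N$, this cokernel is isomorphic to $N$ with probability $\mu_t(N)$. Summing over isomorphism classes of finite $\widehat T$-modules gives
$$
\sum_N\frac{g_t(N)}{|\operatorname{Aut}N|\,|N|^u}=\prod_{i=1}^k\prod_{j=1}^t(1-q_i^{-u-j})^{-1}.
$$
Since $g_t(N)$ increases to $1$, monotone convergence gives $\sum_N\mu(N)=1$. By Theorem 1 and Fatou's lemma, $\operatorname{cok}M(n)\otimes\widehat T$ is finite with probability tending to $1$.
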